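\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{Counting Subrings of $\Z^n$ by Extensions. Failure of Uniformity}
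\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the number of subrings of index $p^e$ in $\Z^n$ is in general not a polynomial in $p$, which answers a question of Liu. It is not given by finitely many rational functions of $p$ either. So the subring zeta function of $\Z^n$ is not finitely uniform once $n$ is large, and neither is the zeta function of orders in any number field of large degree. We read the subring counts as moments and invert them. This isolates the number of ways to put ten points on a plane cubic.
\end{abstract}

\maketitle

\section*{Introduction}

Let $f_n(m)$ be the number of unital subrings of index $m$ in $\Z^n$. The subring zeta function $\sum_m f_n(m)m^{-z}$ is an Euler product, and its factor at $p$ is rational in $p^{-z}$ \cite{GSS}. The same factor counts the orders of $p$-power index in any number field of degree $n$ in which $p$ splits completely \cite{KMT}. The {\em uniformity problem} asks whether these factors come from one rational function in $p$ and $p^{-z}$, or at least from finitely many. On the level of coefficients, Liu \cite{L} asked whether $f_n(p^e)$ is a polynomial in $p$ for fixed $n$ and $e$. This is the title question of \cite{I}, and a positive answer is recorded as a conjecture in \cite{MR}.

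The answer is yes for $n\leq 4$ \cite{DW,N,L} and for $e\leq 8$ \cite{AKKM}. Liu reduced the problem to the number $g_n(p^e)$ of {\em irreducible} subrings. This number was found for $e\leq n+1$ in \cite{L,AKKM}, for $e=n+2$ in \cite{I}, and recently for $e\leq n+3$ by Blas Pereda and Sulca \cite{BS}. In the other direction, Isham \cite{I} found a subsystem of the defining equations whose number of solutions is not polynomial. Examples of this kind do not decide the question, because non-polynomial pieces may cancel in the total.

We rule out cancellation using an idea from Fei's work on one-point extensions of quivers \cite[Section 6]{F}. If a quiver is extended by $u$ copies of a representation $E$, the point count of the extension is $\sum_M q^{u\dim\Hom(E,M)}$. As $u$ varies, a Vandermonde matrix recovers each stratum $\dim\Hom(E,M)=h$ from these totals. We extend a subring by extra coordinates with square-zero multiplication. The role of $\dim\Hom(E,M)$ is then played by the number of generators. The new difficulty is that a subring of $\Z^n$ does not come with its extra coordinates marked. We show that all but boundedly many coordinates are of this kind, and a second inversion, in the variable $n$, supplies the marking.

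Our results are as follows. By a {\em combination} of functions of $p$ we mean a finite linear combination whose coefficients are rational functions of $p$.

\begin{lemma} \label{L:intro1}
Fix $s,b$ and $h$. The number of subalgebras of index $p^b$ in $p\Z_p^s$ that need exactly $h$ generators is a combination of the functions $g_n(p^e)$.
\end{lemma}

For given $s$ and $h$, the smallest possible index is attained when certain points solve an interpolation problem. This leads to the following.

\begin{lemma} \label{L:intro2}
The number of $9$-tuples of points of $\F_p^2$ that lie on a cubic through the origin is a combination of the functions $g_n(p^e)$.
\end{lemma}

We call a function $F$ of $p$ {\em finitely uniform} if there are $W_1,\dots,W_r\in\Q(t)$ such that $F(p)\in\{W_1(p),\dots,W_r(p)\}$ for almost all $p$. Here ``almost all'' means all but finitely many. We call $F$ {\em potentially uniform} if this holds for almost all $p$ that split completely in some number field. Polynomials, and polynomials on residue classes, have both properties. The function in Lemma \ref{L:intro2} has neither, because of the cusp form of weight $12$.

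\begin{theorem}{\ } \label{T:intro}
\begin{enumerate}
\item For every $k\geq 10$, with at most seven exceptions, $g_n(p^{n+k})$ is potentially uniform for fewer than $(k+2)^2$ values of $n$.
\item There are $n\leq 361$ and $e\leq 378$ such that $f_n(p^e)$ is not potentially uniform. For this $e$, and also for every sufficiently large $e$, the function $f_n(p^e)$ is potentially uniform for at most $2e$ values of $n$.
\item For all sufficiently large $n$, the subring zeta function of $\Z^n$ is not finitely uniform. The same holds for the zeta function of orders in every number field of degree $n$.
\end{enumerate}
\end{theorem}

The proof bounds the first counterexample, but it does not single out a pair $(n,e)$. We have not tried to optimize the bounds.

Here is the plan. Section \ref{S:prelim} fixes notation and gives a criterion for non-uniformity in terms of holomorphic forms. Section \ref{S:ext} describes the square-zero extensions and bounds the number of remaining coordinates. In Section \ref{S:count} we derive a formula for $g_n(p^e)$ and invert it in $n$. The Vandermonde inversion is done in Section \ref{S:strata}, where Proposition \ref{P:strata} gives Lemma \ref{L:intro1}. We count the lowest stratum in Section \ref{S:lowest}, and we specialize to plane cubics in Section \ref{S:cubic}. The three parts of Theorem \ref{T:intro} are Theorem \ref{T:g}, Theorem \ref{T:f} and Corollary \ref{C:zeta} in Section \ref{S:main}.

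\section{Preliminary} \label{S:prelim}

\subsection{Subrings and Subalgebras}
Subrings of index $p^e$ in $\Z^n$ correspond to those in $\Z_p^n$, so we work over $\Z_p$. A unital subring of finite index is {\em irreducible} if the coordinates of each of its elements are congruent to one another modulo $p$. Let $g_n(p^e)$ be the number of irreducible subrings of index $p^e$.

A subring of finite index is a product of local rings. Its idempotents are vectors of zeros and ones, and it is local exactly when it is irreducible. This gives Liu's decomposition \cite{L}:
\begin{equation} \label{eq:liu}
f_n(p^e)=\sum_{\{B_1,\dots,B_r\}}\ \sum_{e_1+\cdots+e_r=e}\ \prod_{i=1}^r g_{|B_i|}(p^{e_i}),
\end{equation}
where the first sum is over the set partitions of $[n]:=\{1,\dots,n\}$.

A {\em subalgebra} of $p\Z_p^n$ is a $\Z_p$-submodule closed under multiplication. Let $\Sub_n(c)$ be the set of subalgebras of index $p^c$ in $p\Z_p^n$, and put $a_n(c):=|\Sub_n(c)|$. An irreducible subring of $\Z_p^{n+1}$ is uniquely of the form $\Z_p\cdot 1\oplus M$, where $M$ consists of the elements with last coordinate zero. Such an $M$ is an arbitrary subalgebra of finite index in $p\Z_p^n$. Hence
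\begin{equation} \label{eq:ag}
a_n(c)=g_{n+1}(p^{n+c}).
\end{equation}
In particular, $g_m(p^e)=0$ for $e<m-1$, and $g_m(p^{m-1})=1$. Also $g_1(p^e)=0$ for $e>0$.

For $N\in\Sub_s(b)$, let $N^2$ be the span of all products, and define
$$h(N):=\dim_{\F_p}N/(pN+N^2)\leq s.$$

\begin{lemma} \label{L:nakayama}
A set of elements generates $N$ as a (non-unital) $\Z_p$-algebra if and only if it spans $N/(pN+N^2)$.
\end{lemma}

\begin{proof}
Necessity is clear. Suppose that the set spans, and let $N'$ be the subalgebra it generates. Then $N=N'+pN+N^2$, and by iteration $N=N'+pN+N^j$ for all $j\geq 2$. For large $j$ we have $N^j\subseteq p^j\Z_p^s\subseteq pN$. So $N=N'$ by Nakayama's lemma.
\end{proof}

\subsection{Uniform Functions}
Let $\mc{F}$ be the ring of $\Q$-valued functions defined on almost all primes. Two functions are identified if they agree for almost all $p$. We make $\mc{F}$ a $\Q(t)$-algebra by letting $t$ act as $p$. The potentially uniform functions form a $\Q(t)$-subalgebra $\mc{U}$. Indeed, for two such functions we take the compositum of the two number fields, and all sums or products of the rational functions involved. We write $\equiv$ for equality in the vector space $\mc{F}/\mc{U}$.

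\subsection{Counting and Holomorphic Forms}
The next lemma is a variant of the comparison between point counts and Hodge numbers in \cite{BE,Ka}; see also \cite{Se}. The proof uses two theorems on a smooth projective variety $Z$ over a number field. By Deligne \cite{D2}, the Galois representation $H^w(Z_{\overline\Q},\Q_\ell)$ is pure of weight $w$. By Faltings \cite{Fa}, it is Hodge--Tate at the places above $\ell$, and $\C_\ell(-a)$ occurs in $H^w\otimes\C_\ell$ with multiplicity $h^{a,w-a}(Z)$.

\begin{lemma} \label{L:hodge}
Let $Y$ be a separated scheme of finite type over $\Z$ with $\dim Y_\C=d$. Suppose that some $d$-dimensional irreducible component of $Y_\C$ has a smooth projective model with a non-zero holomorphic $j$-form, where $j>0$. Then $p\mapsto|Y(\F_p)|$ is not in $\mc{U}$.
\end{lemma}

\begin{proof}
By resolution of singularities and induction on the dimension, we have
$$[Y_\Q]=[Z_0]+\sum_{i>0}\epsilon_i[Z_i],\qquad \epsilon_i=\pm1,$$
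in the Grothendieck ring of $\Q$-varieties. Here all $Z_i$ are smooth and projective, $Z_0$ is birational to the union of the $d$-dimensional components, and $\dim Z_i<d$ for $i>0$. Put $\epsilon_0=1$ and fix a prime $\ell$. Let $\theta$ be the character of the virtual Galois representation $\sum_{i,w}\epsilon_i(-1)^wH^w(Z_{i,\overline\Q},\Q_\ell)$, and let $\kappa$ be the character of $\Q_\ell(-1)$. For almost all $p$, the values of $\theta$ and $\kappa$ on a geometric Frobenius at $p$ are $|Y(\F_p)|$ and $p$.

Suppose that for almost all $p$ split in $K$, the number $|Y(\F_p)|$ is one of finitely many values $A_m(p)/B_m(p)$, with $A_m,B_m\in\Z[t]$ and $B_m\neq0$. Let $G$ be the Zariski closure of the image of $\operatorname{Gal}(\overline\Q/K)$ acting on the direct sum of $\Q_\ell(-1)$ and all the cohomology groups above. After enlarging $K$, we may assume that $K/\Q$ is Galois and that $G$ is connected. By Chebotarev's theorem, the Frobenius elements at the split primes are dense in $G$. So the regular function $\prod_m\big(B_m(\kappa)\theta-A_m(\kappa)\big)$ vanishes on $G$. Since $G$ is irreducible, one factor vanishes:
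$$B(\kappa)\,\theta=A(\kappa).$$
In characteristic zero, this identity of characters is an identity in the Grothendieck group of $\ell$-adic representations of $\operatorname{Gal}(\overline\Q/K)$.

Every composition factor $V$ that occurs is pure of some weight $w$, and it is Hodge--Tate at a fixed place above $\ell$. Attach to $V$ the polynomial $\sum_a m_ax^ay^{w-a}$, where $m_a$ is the multiplicity of $\C_\ell(-a)$ in $V\otimes\C_\ell$. Twisting by $\kappa$ multiplies this polynomial by $xy$. We obtain
$$B(xy)\,E(x,y)=A(xy),\qquad E(x,y):=\sum_{i,a,b}\epsilon_i(-1)^{a+b}h^{a,b}(Z_i)x^ay^b.$$
It follows that $E$ has no term $x^ay^b$ with $a\neq b$. But only $Z_0$ contributes to the coefficient of $x^dy^{d-j}$. This coefficient is $\pm h^{d,d-j}(Z_0)=\pm h^{j,0}(Z_0)\neq0$, a contradiction.
\end{proof}

\section{Square-Zero Extensions} \label{S:ext}

Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $\Z_p^n$.

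\begin{definition}
The {\em core} of $M\in\Sub_n(c)$ is the set $\{i\in[n]\mid p^2\varepsilon_i\notin M\}$.
\end{definition}

The subalgebras with empty core are all the lattices between $p^2\Z_p^n$ and $p\Z_p^n$. Such lattices are a standard source of lower bounds for subring growth; see \cite{Br,KMT}. A general subalgebra is an extension of its projection to the core, in the following sense.

\begin{lemma} \label{L:ext}
Let $0\leq s\leq n$, and put $E:=p\Z_p^{n-s}/p^2\Z_p^{n-s}\cong\F_p^{n-s}$. The elements $M\in\Sub_n(c)$ whose core lies in $[s]$ correspond bijectively to the triples $(V,N,\phi)$, where
\begin{enumerate}
\item[$\bullet$] $V\subseteq E$ is a subspace, of some codimension $u\leq c$;
\item[$\bullet$] $N\in\Sub_s(c-u)$;
\item[$\bullet$] $\phi:N\to E/V$ is a linear map that vanishes on $pN+N^2$.
\end{enumerate}
The core is equal to $[s]$ if and only if $\Ker\phi$ contains none of $p^2\varepsilon_1,\dots,p^2\varepsilon_s$.
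\end{lemma}

\begin{proof}
The core lies in $[s]$ exactly when $M$ contains the ideal $0\times p^2\Z_p^{n-s}$. So we may regard $M$ as a subalgebra of $p\Z_p^s\times E$, where $E$ has zero multiplication. Let $N$ be the projection of $M$ to the first factor, and let $V=M\cap E$. As a submodule,
$$M=\{(x,v)\in N\times E\mid v+V=\phi(x)\}$$
for a unique $\Z_p$-linear map $\phi:N\to E/V$. Such a map vanishes on $pN$. The index of $M$ is the index of $N$ times $|E/V|$.

The product of $(x,v)$ and $(x',v')$ is $(xx',0)$. Hence $M$ is a subalgebra if and only if $N$ is a subalgebra and $\phi(N^2)=0$. Finally, $M\cap(p\Z_p^s\times0)=\Ker\phi$, which gives the last statement.
\end{proof}

Our inversion depends on the fact that the size of the core is bounded independently of $n$.

\begin{lemma} \label{L:core}
If $N\in\Sub_s(b)$, then $p^2\varepsilon_i\in N^2$ for all but at most $2b$ indices $i\in[s]$.
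\end{lemma}

\begin{proof}
Let $w_i$ be the class of $p\varepsilon_i$ in the group $p\Z_p^s/N$, which has order $p^b$. Any family of elements in this group has a subfamily of size at most $b$ that generates the same subgroup. Choose $J_1\subseteq[s]$ with $|J_1|\leq b$ such that the $w_j$, $j\in J_1$, generate the whole group. Then choose $J_2\subseteq[s]\setminus J_1$ with $|J_2|\leq b$ such that the $w_j$, $j\in J_2$, generate a subgroup containing every $w_i$ with $i\notin J_1$.

Let $i\notin J_1\cup J_2$. Then $N$ contains elements $p\varepsilon_i+y_1$ and $p\varepsilon_i+y_2$, where $y_1$ is supported on $J_1$ and $y_2$ on $J_2$. The sets $\{i\},J_1,J_2$ are disjoint, so the product of these two elements is $p^2\varepsilon_i$.
\end{proof}

\section{Counting by Cores} \label{S:count}

We write $\qbin{m}{u}$ for the number of subspaces of codimension $u$ in $\F_p^m$.

\begin{definition}
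Let $\mu_s(b,u)$ be the number of pairs $(N,\phi)$, where $N\in\Sub_s(b)$ and $\phi:N\to\F_p^u$ is a linear map vanishing on $pN+N^2$. Let $\mu^*_s(b,u)$ be the number of those pairs for which $\Ker\phi$ contains none of $p^2\varepsilon_1,\dots,p^2\varepsilon_s$.
\end{definition}

The first of these is a moment of the function $h$:
\begin{equation} \label{eq:moment}
\mu_s(b,u)=\sum_{N\in\Sub_s(b)}p^{u\,h(N)}.
\end{equation}
The second satisfies $\mu_s^*(b,u)=0$ for $s>2b$, by Lemma \ref{L:core}.

\begin{proposition} \label{P:formula}
For all $n,c\geq0$,
\begin{equation} \label{eq:formula}
a_n(c)=\sum_{u=0}^c\ \sum_{s=0}^{2(c-u)}\binom{n}{s}\qbin{n-s}{u}\,\mu^*_s(c-u,u),
\end{equation}
where the terms with $s>n$ are zero. Moreover, for all $n\geq s\geq 0$,
\begin{equation} \label{eq:star}
\sum_{u=0}^c\qbin{n-s}{u}\mu_s(c-u,u)=\sum_{j=0}^s\binom{s}{j}\sum_{u=0}^c\qbin{n-j}{u}\mu^*_j(c-u,u).
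\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{L:ext} and symmetry, the number of $M\in\Sub_n(c)$ with a prescribed core of size $j$ is $\sum_u\qbin{n-j}{u}\mu_j^*(c-u,u)$. Summing over all possible cores gives \eqref{eq:formula}. Summing over the cores contained in $[s]$ gives the right side of \eqref{eq:star}. The left side counts the same set, again by Lemma \ref{L:ext}.
\end{proof}

\begin{example}
Let $c=2$. The non-zero coefficients in \eqref{eq:formula} are
$$\mu_0^*(0,2)=1,\quad \mu_1^*(1,1)=p-1,\quad \mu_2^*(1,1)=p^2-p,\quad \mu_1^*(2,0)=1,\quad \mu_2^*(2,0)=p.$$
Therefore
$$g_{n+1}(p^{n+2})=a_n(2)=\qbin{n}{2}+\binom{n+1}{2}p^{n-1},$$
which recovers a formula of \cite{AKKM}.
\end{example}

For fixed $c$, the sum \eqref{eq:formula} has $(c+1)^2$ terms however large $n$ is. So we can solve for its coefficients.

\begin{lemma} \label{L:invert}
Let $\mc{N}$ be any set of $(c+1)^2$ non-negative integers. For all $s\geq0$ and $0\leq u\leq c$, the function $\mu_s(c-u,u)$ lies in the $\Q(t)$-span of the functions $a_n(c)$, $n\in\mc{N}$.
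\end{lemma}

\begin{proof}
Fix $p$. Let $\mc{E}$ be the space of functions of a real variable $z$ of the form
$$\sum_{u=0}^cP_u(z)\,p^{uz},\qquad \deg P_u\leq 2(c-u).$$
Its dimension is $(c+1)^2$. By Rolle's theorem, a non-zero element of $\mc{E}$ has fewer than $(c+1)^2$ real zeros \cite[Part V, Problem 75]{PS}. For $0\leq u\leq c$ and $0\leq s\leq2(c-u)$, put
$$\psi_{s,u}(z):=\binom{z}{s}\prod_{i=0}^{u-1}\frac{p^{z-s-i}-1}{p^{i+1}-1}.$$
This is $\binom zs$ times a polynomial of degree exactly $u$ in $p^z$. Hence the $\psi_{s,u}$ form a basis of $\mc{E}$. At every integer $n\geq0$, the value $\psi_{s,u}(n)$ is the factor in front of $\mu_s^*(c-u,u)$ in \eqref{eq:formula}.

It follows that the square matrix $\big(\psi_{s,u}(n)\big)$, with rows indexed by $n\in\mc{N}$, is non-singular. Its entries are polynomials in $p$, so it is invertible over $\Q(t)$. Thus every $\mu_s^*(c-u,u)$ lies in the stated span.

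Now fix $s$, and write \eqref{eq:star} for $n=s,s+1,\dots,s+c$. These equations form a unitriangular system for the unknowns $\mu_s(c-u,u)$, $0\leq u\leq c$. Their right sides lie in the span, and so does the solution.
\end{proof}

\section{Stratification by the Number of Generators} \label{S:strata}

We stratify $\Sub_s(b)$ by the sets
$$\Sub_s(b;h):=\{N\in\Sub_s(b)\mid h(N)=h\}.$$
The number $h(N)$ is the dimension of the space of algebra maps from $N$ to $\F_p$ with zero multiplication. So these sets are the analogs of the homological strata in \cite[Section 6]{F}, and we recover them in the same way.

\begin{proposition} \label{P:strata}
Fix $s$ and $b$. Let $0\leq r\leq s$, and suppose that $h(N)\geq r$ for all $p$ and all $N\in\Sub_s(b)$. Choose any set $\mc{C}$ of $s-r+1$ integers $c\geq b$. For each $c\in\mc{C}$, choose any set $\mc{N}_c$ of $(c+1)^2$ non-negative integers. Then every $|\Sub_s(b;h)|$ lies in the $\Q(t)$-span of the functions
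$$a_n(c),\qquad c\in\mc{C},\ n\in\mc{N}_c.$$
\end{proposition}

\begin{proof}
By \eqref{eq:moment}, for each $c\in\mc{C}$ we have
$$\mu_s(b,c-b)=\sum_{h=r}^s|\Sub_s(b;h)|\,\big(p^{c-b}\big)^h.$$
The left sides lie in the span by Lemma \ref{L:invert}. After dividing each row by $p^{(c-b)r}$, the matrix of this system is a Vandermonde matrix with the distinct nodes $p^{c-b}$.
\end{proof}

With $r=0$, this proves Lemma \ref{L:intro1}.

\section{The Lowest Stratum} \label{S:lowest}

Fix $r,d\geq1$. Let $\mc{M}$ be the set of monomials in $r$ variables of degrees $1,\dots,d$. Put
$$s:=|\mc{M}|=\binom{r+d}{d}-1,\qquad \delta:=\sum_{m\in\mc{M}}\deg m.$$
For points $P_1,\dots,P_s$ of $\A^r$, define
$$D(P_1,\dots,P_s):=\det\big(m(P_i)\big)_{m\in\mc{M},\,i\in[s]}.$$
This polynomial is non-zero because the monomials are linearly independent. Let $H_{r,d}\subset\A^{rs}_\Z$ be its zero scheme. A tuple lies in $H_{r,d}$ exactly when some non-zero polynomial of degree at most $d$ vanishes at the origin and at all the $P_i$.

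The lower bound in the next lemma is an arithmetic form of the familiar computation of the $\delta$-invariant of lines through a point in generic position; compare \cite{G}.

\begin{lemma} \label{L:lowest}
Every $N\in\Sub_s(\delta-s)$ has $h(N)\geq r$, and
$$|\Sub_s(\delta-s;r)|=p^{r(\delta+r-2s)}\,\frac{p^{rs}-|H_{r,d}(\F_p)|}{|\GL_r(\F_p)|}.$$
\end{lemma}

\begin{proof}
Note that $\Sub_s(\delta-s)$ consists of the subalgebras of $p\Z_p^s$ that have index $p^\delta$ in $\Z_p^s$. Let $x=(x_1,\dots,x_r)$ be an $r$-tuple of elements of $p\Z_p^s$, and let $N(x)$ be the subalgebra they generate. Write the $i$-th coordinates of $x_1,\dots,x_r$ as $pP_i$ with $P_i\in\Z_p^r$. Then $N(x)$ is spanned by the vectors
$$m(x)=p^{\deg m}\big(m(P_1),\dots,m(P_s)\big),$$
where $m$ runs over all non-constant monomials.

The index of $N(x)$ in $\Z_p^s$ is $p^v$, where $v\leq\infty$ is the least valuation of a determinant formed from $s$ of these vectors. The valuation of such a determinant is at least the sum of the degrees of its $s$ distinct monomials. This sum exceeds $\delta$ unless the set of monomials is $\mc{M}$. In that case the determinant is $\pm p^\delta D(P_1,\dots,P_s)$. Therefore
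\begin{equation} \label{eq:lowest}
N(x)\in\Sub_s(\delta-s)\iff D(P_1,\dots,P_s)\not\equiv0 \pmod p.
\end{equation}
If $h(N)<r$, then by Lemma \ref{L:nakayama} we have $N=N(x)$ for some $x$ with $x_r=0$. Then $D(P_1,\dots,P_s)=0$, so $N\notin\Sub_s(\delta-s)$. This proves the first claim.

Give $(\Z_p^s)^r$ the Haar measure of total mass one. By \eqref{eq:lowest}, the set of $x$ with $N(x)\in\Sub_s(\delta-s)$ has measure
$$p^{-2rs}\big(p^{rs}-|H_{r,d}(\F_p)|\big).$$
This set is the disjoint union, over $N\in\Sub_s(\delta-s;r)$, of the sets of generating $r$-tuples of $N$. By Lemma \ref{L:nakayama}, each of these has measure $p^{-r\delta}\cdot p^{-r^2}|\GL_r(\F_p)|$. Dividing gives the formula.
\end{proof}

Together with Proposition \ref{P:strata}, this shows that every $|H_{r,d}(\F_p)|$ is a combination of the functions $g_n(p^e)$. Lemma \ref{L:intro2} is the case $(r,d)=(2,3)$.

\section{Ten Points on a Cubic} \label{S:cubic}

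From now on, $r=2$ and $d=3$. Then $s=9$ and $\delta=2\cdot1+3\cdot2+4\cdot3=20$. Put $H:=H_{2,3}\subset\A^{18}$. Lemma \ref{L:lowest} says that $h\geq2$ on $\Sub_9(11)$, and that
\begin{equation} \label{eq:cubic}
|\Sub_9(11;2)|=p^8\,\frac{p^{18}-|H(\F_p)|}{|\GL_2(\F_p)|}.
\end{equation}

Let $M_{1,11}$ be the moduli space of smooth complex curves of genus one with $11$ distinct marked points. We use the following classical fact: {\em a smooth projective model of $M_{1,11}$ carries a non-zero holomorphic $11$-form.} The form is
$$\Delta(\tau)\,d\tau\wedge dz_1\wedge\dots\wedge dz_{10},$$
where $\Delta$ is the cusp form of weight $12$. It is holomorphic on the Deligne--Mumford compactification \cite{D1,FP}. It extends to a resolution because the coarse space has only finite quotient singularities.

\begin{lemma} \label{L:cubic}
The function $|\Sub_9(11;2)|$ is not in $\mc{U}$.
\end{lemma}

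\begin{proof}
By \eqref{eq:cubic}, it suffices to show that $|H(\F_p)|\notin\mc{U}$. Since $H_\C$ is a hypersurface, all its components have dimension $17$. Write $P_0$ for the origin. Let $H^\circ\subseteq H_\C$ be the set of tuples with the following properties:
\begin{enumerate}
\item $P_0,\dots,P_9$ are distinct and lie on a unique cubic $C\subset\mathbb{P}^2$;
\item $C$ is smooth;
\item the third intersection point $P_{10}$ of $C$ with the line $P_0P_1$ is different from $P_0,\dots,P_9$.
\end{enumerate}
The uniqueness in (1) means that the matrix defining $D$ has rank exactly $8$. This is an open condition on $H_\C$, and where it holds $C$ depends algebraically on the tuple. So $H^\circ$ is open, and we have a morphism
$$H^\circ\to M_{1,11},\qquad (P_1,\dots,P_9)\mapsto(C;P_0,\dots,P_{10}).$$

This morphism is surjective. Given $(C;P_0,\dots,P_{10})$, embed $C$ as a plane cubic by the linear system $|P_0+P_1+P_{10}|$. Choose an affine chart that contains $P_0,\dots,P_9$ and has origin $P_0$. By B\'ezout's theorem, $C$ is the only cubic through these ten points. So $(P_1,\dots,P_9)$ lies in $H^\circ$ and maps to the given point.

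Hence some component of $H_\C$ dominates $M_{1,11}$. Pulling back the $11$-form gives a non-zero holomorphic $11$-form on a smooth projective model of that component. Now apply Lemma \ref{L:hodge}.
\end{proof}

\section{Non-Uniformity} \label{S:main}

We begin with the irreducible subrings.

\begin{theorem} \label{T:g}
For every $k\geq10$, with at most seven exceptions, there are fewer than $(k+2)^2$ positive integers $n$ with $g_n(p^{n+k})\in\mc{U}$.
\end{theorem}

\begin{proof}
By \eqref{eq:ag}, we have $g_n(p^{n+k})=a_{n-1}(c)$ with $c=k+1$. Suppose that there are eight exceptions. Then there is a set $\mc{C}$ of eight integers $c\geq11$, and for each $c\in\mc{C}$ a set $\mc{N}_c$ of $(c+1)^2$ non-negative integers, such that $a_n(c)\in\mc{U}$ for all $n\in\mc{N}_c$. Proposition \ref{P:strata} with $(s,b,r)=(9,11,2)$ gives $|\Sub_9(11;2)|\in\mc{U}$. This contradicts Lemma \ref{L:cubic}.
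\end{proof}

To pass to all subrings, we must exclude cancellation in \eqref{eq:liu} as well.

\begin{theorem} \label{T:f}
There are $n\leq361$ and $e\leq378$ with $f_n(p^e)\notin\mc{U}$. For this $e$, and for every sufficiently large $e$, there are at most $2e$ positive integers $n$ with $f_n(p^e)\in\mc{U}$.
\end{theorem}

\begin{proof}
By Theorem \ref{T:g}, there are $k\leq17$ and $n\leq19^2=361$ with $g_n(p^{n+k})\notin\mc{U}$. So we can choose a pair $(n,e)\leq(361,378)$ with $g_n(p^e)\notin\mc{U}$ that is minimal in the componentwise order. Every other term of \eqref{eq:liu} is a product of functions in $\mc{U}$. Hence $f_n(p^e)\equiv g_n(p^e)\not\equiv0$.

Let $f_j^*(p^e)$ be the part of the sum \eqref{eq:liu} for $f_j(p^e)$ that comes from partitions without singletons. A block of size $m\geq2$ and exponent $a$ contributes only if $a\geq m-1\geq m/2$. So $f^*_j(p^e)=0$ for $j>2e$, and for $e\geq1$ we get
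$$f_n(p^e)=\sum_{j=1}^{2e}\binom nj f_j^*(p^e).$$
Modulo $\mc{U}$, this is a polynomial in $n$ of degree at most $2e$, with coefficients in the $\Q$-vector space $\mc{F}/\mc{U}$. If it is non-zero, it has at most $2e$ roots. It is non-zero for the exponent $e$ found above. It remains to show that for every large $e$, some $f_j^*(p^e)$ is not in $\mc{U}$.

Define the {\em defect} of a contributing block of size $m\geq2$ and exponent $a$ to be $2a-m$. It is at least $m-2$. It is zero only for $(m,a)=(2,1)$, where $g_2(p)=1$. Let $\nu>0$ be the least defect of a block with $g_m(p^a)\notin\mc{U}$, and put $j=2e-\nu$. In each term of $f_j^*(p^e)$, the defects add up to $\nu$. Such a term lies in $\mc{U}$ unless one block has defect $\nu$ and all the others are pairs of exponent $1$. Counting these partitions gives
$$f_j^*(p^e)\equiv\frac{j!}{2^e\,e!}\sum_a e(e-1)\cdots(e-a+1)\,\frac{2^a}{(2a-\nu)!}\,g_{2a-\nu}(p^a).$$
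Here $a$ runs over the finitely many integers with $2\leq 2a-\nu\leq a+1$. The falling factorials are linearly independent, and at least one $g_{2a-\nu}(p^a)$ is not in $\mc{U}$. So the sum is a non-zero polynomial in $e$ with coefficients in $\mc{F}/\mc{U}$. It vanishes for only finitely many $e$.
\end{proof}

An Euler product is called {\em finitely uniform} if there is a finite set of functions $W\in\Q(X,Y)$ such that almost every local factor is $W(p,p^{-z})$ for one of them. The first example of a subring or ideal zeta function without this property is due to du Sautoy \cite{dS}, who built an elliptic curve into the structure constants of a Lie ring. In our case the ring is just $\Z^n$.

\begin{corollary} \label{C:zeta}
For all but at most $756$ values of $n$, the subring zeta function of $\Z^n$ is not finitely uniform, and neither is the zeta function counting orders by their index in any number field of degree $n$.
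\end{corollary}

\begin{proof}
Take $e\leq378$ as in Theorem \ref{T:f}, and take $n$ with $f_n(p^e)\notin\mc{U}$. Expand each $W$ as a Laurent series in $Y$ over $\Q(X)$. For almost all $p$, this expansion commutes with the substitution $X=p$. So if an Euler product is finitely uniform, then its coefficient at $p^e$ is a finitely uniform function of $p$. For $\Z^n$, this coefficient is $f_n(p^e)$. For a number field $K$ of degree $n$, it is $f_n(p^e)$ at every prime that splits completely in $K$. In either case we would get $f_n(p^e)\in\mc{U}$.
\end{proof}

\begin{question}
What is the smallest $n$ for which the subring zeta function of $\Z^n$ is not finitely uniform? It lies between $5$ and $361$. What is the smallest $k$ for which some $g_n(p^{n+k})$ is not finitely uniform? It is at most $17$.
\end{question}

\end{document}
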